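\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\TV}{\mathrm{TV}_0^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand*\rmd{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{kru}{Kruzhkov's existence theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Weakly Nonlinear Gas Dynamics]{Uniform Bounds for Weakly Nonlinear Gas Dynamics\\ through Galilean Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Qu and Xin that the periodic system of weakly nonlinear gas dynamics has a unique global entropy solution, with total variation bounded uniformly in time. The solution is obtained as a fixed point. Its variation is then estimated by applying $L^1$ stability to the solution and a Galilean transform of it. No Glimm scheme and no characteristics are needed, and the constant $300$ in the original bound is lowered to $45/2$.
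\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem of weakly nonlinear gas dynamics,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt\sigma_1+\frac{\alpha}{2}\px(\sigma_1^2)+\K\sigma_3=0,\\
&\pt\sigma_3-\frac{\alpha}{2}\px(\sigma_3^2)-\K\sigma_1=0,\\
&t=0:\ \sigma_1=\sigma_{1,0}(x),\ \sigma_3=\sigma_{3,0}(x),
\end{aligned}\right.
\qquad
(\K f)(x)=\frac{\beta}{4}\int_{-1}^{1}\sigma_2'\Big(\frac{x+y}{2}\Big)f(y)\rmd y,
\end{equation}
with constants $\alpha,\beta>0$. The sound waves $\sigma=(\sigma_1,\sigma_3)$ have period $1$ in $x$ and are viewed as functions on $\T=\R/\mathbb{Z}$. The entropy wave $\sigma_2\in W^{1,1}_{\mathrm{loc}}(\R)$ is prescribed, with
\begin{equation}\label{s2}
\sigma_2\big(x+\tfrac12\big)=\sigma_2(x),\qquad M_E=\int_0^{1/2}|\sigma_2'(x)|\rmd x .
\end{equation}
The size of the sound waves is measured by
\[
M_S(t)=\TV\sigma_1(\cdot,t)+\TV\sigma_3(\cdot,t),
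\]
where $\TV$ is the (essential) total variation over one period.

A.~Majda and R.~Rosales \cite{MR} obtained \eqref{sys} as the geometric optics limit of the full Euler equations with small periodic data; see \cite{Sch} for the justification of this limit. The operator $\K$ describes the resonant reflection of each sound wave into the other. Because of it, the decay that J.~Glimm and P.D.~Lax \cite{GL} established for periodic isentropic flow can fail, and there are nontrivial time periodic solutions \cite{MRS,Pego}. Later studies of the resonance and of shock formation include \cite{HS,AG}. P.~Qu and Z.~Xin \cite{QX} proved that the resonance nevertheless cannot make the solution grow indefinitely: for periodic BV data with zero means there is a unique global entropy solution, and
\begin{equation}\label{QXbound}
M_S(t)\le\max\Big\{\frac54M_S(0),\ 300\,\frac{\beta}{\alpha}M_E\Big\}\quad\text{for a.e. }t>0 .
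\end{equation}
Their proof combines a fractional step Glimm scheme with the Glimm--Lax theory of approximate characteristics and approximate conservation laws. For other Burgers equations with nonlocal sources, regularity has been derived from a pointwise inequality of Oleinik type \cite{GN}, which uses the Lipschitz continuity of the source. That is not available here, as $\sigma_2'$ is merely integrable. For integrable kernels on the line, fractional BV regularity is obtained in \cite{FN}.

The notion of solution is that of \cite{QX}. An entropy solution is a distributional solution of \eqref{sys} such that
\begin{multline}\label{ent}
\int_0^\infty\!\!\int_\T\Big(\eta\,\pt\varphi+\psi\,\px\varphi
-\varphi\big(\partial_{\sigma_1}\eta\;\K\sigma_3-\partial_{\sigma_3}\eta\;\K\sigma_1\big)\Big)\rmd x\rmd t\\
+\int_\T\eta(\sigma_{1,0},\sigma_{3,0})\varphi(x,0)\rmd x\ge0
\end{multline}
for all $0\le\varphi\in C^1_0(\T\times[0,\infty))$ and all $C^1$ pairs $(\eta,\psi)(\sigma_1,\sigma_3)$ with $\eta$ convex and
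\begin{equation}\label{pair}
\partial_{\sigma_1}\psi=\alpha\sigma_1\partial_{\sigma_1}\eta,\qquad
\partial_{\sigma_3}\psi=-\alpha\sigma_3\partial_{\sigma_3}\eta .
\end{equation}
Solutions on $[0,T]$ are defined in the same way. The aim here is a short proof of the following statement, which contains the main theorem of \cite{QX}.

\begin{thm}\label{main}
Assume \eqref{s2}, and let $\sigma_{1,0},\sigma_{3,0}\in L^\infty(\T)$. Then \eqref{sys} has a global entropy solution $\sigma\in C([0,\infty);L^1(\T))$, which conserves the means of $\sigma_1$ and $\sigma_3$. If $M_S(0)<\infty$, then
\begin{equation}\label{bound}
M_S(t)\le\max\Big\{\frac54M_S(0),\ \frac{45}{2}\,\frac{\beta}{\alpha}M_E\Big\},\qquad\forall\,t\ge0 .
\end{equation}
Whether or not $M_S(0)$ is finite,
\begin{equation}\label{absorb}
M_S(t)\le\frac{2(1+e)}{\alpha}\max\Big\{\frac1t,\ \beta M_E\Big\},\qquad\forall\,t>0 .
\end{equation}
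For every $T>0$, $\sigma$ is the only periodic entropy solution in $C([0,T];L^1(\T))$ with these data.
\end{thm}

The proof rests on one observation. If the means are not required to vanish, then together with $\sigma$ the pair
\begin{equation}\label{boost}
\sigma^c(x,t)=\big(\sigma_1(x+\alpha ct,t)-c,\ \ \sigma_3(x-\alpha ct,t)-c\big)
\end{equation}
is an entropy solution, for each constant $c>0$. At $t=0$ the $L^1$ distance between $\sigma^c$ and $\sigma$ is $2c$, however large the data are. By $L^1$ stability it is $O(c)$ at a later time $t$. But at that time $\sigma^c$ is, up to the constant $c$, a translate of $\sigma$ by $\pm\alpha ct$. Dividing by $c$ therefore bounds the total variation independently of the data. This replaces the whole Glimm--Lax analysis.

Several ingredients come from earlier work. The $L^1$ theory is S.N.~Kruzhkov's \cite{Kr}. Its application to \eqref{sys} is the uniqueness argument of \cite{QX}, and the plan of balancing exponential growth against nonlinear decay over a time of order $1/(\beta M_E)$ is also from \cite{QX}. The device of drawing regularity from a symmetry and a contraction estimate is due to Ph.~B\'enilan and M.G.~Crandall \cite{BC}, who used scaling; see \cite{Ha} for its extension to Lipschitz perturbations. For $\K=0$, both the Galilean invariance and the resulting $1/t$ bound \cite{Ol} are classical. The contribution of this paper is to use \eqref{boost} in this way for the resonant system. Apart from textbook analysis, the only result quoted without proof is Kruzhkov's existence theorem for a scalar equation with smooth data.

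Section 2 constructs the solution. Section 3 proves stability, uniqueness and a growth estimate. Section 4 proves the decay estimate and concludes. Appendix A contains routine verifications on the different forms of the entropy condition.

\section{A Fixed Point Scheme}

Write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $Q_T=\T\times(0,T)$. For pairs, set $\|\sigma\|_1=\|\sigma_1\|_1+\|\sigma_3\|_1$ and $\|\sigma\|_\infty=\max_i\|\sigma_i\|_\infty$. By \eqref{s2}, the function $K(x)=\frac\beta2\sigma_2'(\frac x2)$ has period $1$ and zero mean, and
\[
(\K f)(x)=\int_\T K(x+y)f(y)\rmd y,\qquad \kappa:=\|K\|_1=\beta M_E<\infty .
\]
Hence, for $p=1,\infty$ and constants $h,c$,
\begin{equation}\label{K}
\|\K f\|_p\le\kappa\|f\|_p,\qquad \int_\T\K f\rmd x=0,\qquad
\K\big(f(\cdot-h)-c\big)=(\K f)(\cdot+h).
\end{equation}

Each line of \eqref{sys} is a forced Burgers equation
\begin{equation}\label{scalar}
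\pt u+\frac a2\px(u^2)=g,\qquad a=\pm\alpha .
\end{equation}
For $g\in L^1(Q_T)$, call $u\in C([0,T];L^1(\T))\cap L^2_{\mathrm{loc}}(Q_T)$ an entropy solution of \eqref{scalar} if
\begin{equation}\label{sent}
\pt\eta(u)+\px q(u)\le\eta'(u)\,g\quad\text{in }\mathcal{D}'(Q_T),\qquad q'(w)=aw\,\eta'(w),
\end{equation}
for every convex $\eta\in C^1(\R)$ with bounded derivative. This implies Kruzhkov's inequalities
\begin{equation}\label{kent}
\pt|u-k|+\px\Big(\frac a2|u-k|(u+k)\Big)\le\sgn(u-k)\,g,\qquad\forall\,k\in\R,
\end{equation}
and for bounded $u$ the two conditions are equivalent.

From now on, a \emph{solution} of \eqref{sys} is a pair whose components are entropy solutions of \eqref{scalar} with $(a,g)=(\alpha,-\K\sigma_3)$ and $(a,g)=(-\alpha,\K\sigma_1)$, respectively. Every entropy solution in $C([0,T];L^1)$ in the sense of Section 1 is a solution, and every bounded solution is an entropy solution in that sense. These standard equivalences are checked in Appendix A.

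\begin{kru}[{\cite[\S4 and Theorem 5]{Kr}}]
If $u_0$ and $g$ are smooth on $\T$ and $\T\times[0,T]$, then \eqref{scalar} has an entropy solution $u\in C([0,T];L^1(\T))$ with $u(0)=u_0$ and
\begin{equation}\label{max}
\sup_{0\le t\le T}\|u(t)\|_\infty\le\|u_0\|_\infty+T\|g\|_{L^\infty(Q_T)} .
\end{equation}
\end{kru}

The next lemma is also classical. It is proved here because rough sources and unbounded solutions have to be allowed.

\begin{lem}\label{lem}
\textup{(i)} If $u,v$ are entropy solutions of \eqref{scalar} with the same $a$ and with sources $g,f\in L^1(Q_T)$, then
\begin{equation}\label{L1}
\|u(t)-v(t)\|_1\le\|u(0)-v(0)\|_1+\int_0^t\|g(s)-f(s)\|_1\rmd s,\qquad 0\le t\le T.
\end{equation}
\textup{(ii)} The existence theorem above holds for all $u_0\in L^\infty(\T)$ and $g\in L^\infty(Q_T)$.
\end{lem}

\begin{proof}
(i) Let $0\le\chi\in C_0^\infty(0,T)$, let $\rho_\varepsilon\ge0$ be a standard mollifier, and put
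\[
\varphi=\chi(t)\rho_\varepsilon(t-s)\rho_\varepsilon(x-y).
\]
Test \eqref{kent} for $u(x,t)$ with $\varphi$ and $k=v(y,s)$, and test it for $v(y,s)$ with $\varphi$ and $k=u(x,t)$. Integrate in the remaining variables and add. The flux in \eqref{kent} is symmetric in $(u,k)$ and $(\px+\partial_y)\varphi=0$, so the flux terms cancel. What remains gives
\[
\int_{Q_T\times Q_T}\Big(|u(x,t)-v(y,s)|\,\chi'(t)+|g(x,t)-f(y,s)|\,\chi(t)\Big)\rho_\varepsilon(t-s)\rho_\varepsilon(x-y)\ge0 .
\]
Translation is continuous in $L^1$, so letting $\varepsilon\to0$ yields $\frac{\rmd}{\rmd t}\|u-v\|_1\le\|g-f\|_1$ in $\mathcal D'(0,T)$. Since $\|u-v\|_1$ is continuous on $[0,T]$, \eqref{L1} follows.

(ii) Approximate $u_0$ and $g$ in $L^1$ by smooth functions without increasing their $L^\infty$ norms. By (i) the corresponding solutions converge in $C([0,T];L^1)$. The limit inherits \eqref{max}, and it inherits \eqref{sent} by dominated convergence.
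\end{proof}

\begin{prop}\label{exist}
For any $\sigma_0=(\sigma_{1,0},\sigma_{3,0})\in L^\infty(\T)^2$, problem \eqref{sys} has a global solution, bounded on each $Q_T$. The means of its components are constant in time.
\end{prop}

\begin{proof}
Fix $T>0$ with $\kappa T\le\frac12$. Let $X$ be the closed subset of $C([0,T];L^1(\T)^2)$ defined by $\sup_t\|\sigma(t)\|_\infty\le2\|\sigma_0\|_\infty$. For $\sigma\in X$, let $\Phi(\sigma)$ be the pair of entropy solutions of \eqref{scalar} with initial data $\sigma_0$ and with $(a,g)=(\alpha,-\K\sigma_3)$, $(-\alpha,\K\sigma_1)$. By \eqref{K} and Lemma \ref{lem}, $\Phi$ maps $X$ into $X$ and has Lipschitz constant at most $\kappa T\le\frac12$. Its fixed point is a solution on $[0,T]$.

As $T$ does not depend on the data, the construction can be repeated on $[T,2T]$, $[2T,3T]$, and so on. The pieces join continuously in $L^1$, so \eqref{sent} holds across the junctions. The means are conserved because $\int_\T\K f\rmd x=0$.
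\end{proof}

\section{Growth Estimate}

Recall that for any $f\in L^1(\T)$,
\begin{equation}\label{TV}
\TV f=\lim_{h\to0}\frac{\|f(\cdot+h)-f\|_1}{|h|}\in[0,\infty].
\end{equation}

\begin{prop}\label{growth}
Any two solutions $\sigma,\tilde\sigma$ on $[0,T]$, bounded or not, satisfy
\begin{equation}\label{stab}
\|\tilde\sigma(t)-\sigma(t)\|_1\le e^{\kappa t}\|\tilde\sigma(0)-\sigma(0)\|_1,\qquad 0\le t\le T.
\end{equation}
Moreover, every solution satisfies
\begin{equation}\label{gr}
M_S(t)\le e^{\kappa t}M_S(0).
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{L1} to each component, add, and use \eqref{K}:
\[
\|\tilde\sigma(t)-\sigma(t)\|_1\le\|\tilde\sigma(0)-\sigma(0)\|_1+\kappa\int_0^t\|\tilde\sigma(s)-\sigma(s)\|_1\rmd s .
\]
Gronwall's inequality gives \eqref{stab}. By the last identity in \eqref{K}, the pair
\[
\tilde\sigma(x,t)=\big(\sigma_1(x+h,t),\ \sigma_3(x-h,t)\big)
\]
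is a solution for every $h$. Insert it in \eqref{stab}, divide by $|h|$, and let $h\to0$. By \eqref{TV}, the result is \eqref{gr}.
\end{proof}

\section{Decay Analysis}

The same argument, with the translation replaced by the transformation \eqref{boost}, gives a bound in which the data do not appear.

\begin{prop}\label{decay}
Every solution on $[0,T]$ satisfies
\begin{equation}\label{dec}
M_S(t)\le\frac{2(1+e^{\kappa t})}{\alpha t},\qquad 0<t\le T .
\end{equation}
\end{prop}

\begin{proof}
The first step is to check that $\sigma^c$ is a solution. Let $u$ be an entropy solution of \eqref{scalar}, and put $u^c(x,t)=u(x+act,t)-c$. This function lies in $C([0,T];L^1)\cap L^2_{\mathrm{loc}}$. Given a pair $(\eta,q)$ as in \eqref{sent}, set
\[
\hat\eta(w)=\eta(w-c),\qquad \hat q(w)=q(w-c)+ac\,\eta(w-c).
\]
Then $\hat q'(w)=aw\,\hat\eta'(w)$, so \eqref{sent} applies to $(\hat\eta,\hat q)$. A linear change of variables gives, in $\mathcal D'(Q_T)$,
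\[
\pt\eta(u^c)+\px q(u^c)=\big[\pt\hat\eta(u)+\px\hat q(u)\big](x+act,t)\le\eta'(u^c)\,g(x+act,t).
\]
Thus $u^c$ is an entropy solution with source $g(x+act,t)$. Taking $a=\pm\alpha$, the components of $\sigma^c$ are entropy solutions with the sources
\[
-(\K\sigma_3)(x+\alpha ct,t)=-(\K\sigma^c_3)(x,t),\qquad
(\K\sigma_1)(x-\alpha ct,t)=(\K\sigma^c_1)(x,t),
\]
where the equalities come from \eqref{K}. So $\sigma^c$ is a solution.

Now let $c>0$. Since $\T$ has length $1$, we have $\|\sigma^c(0)-\sigma(0)\|_1=2c$. The triangle inequality and \eqref{stab} give
\begin{align*}
&\|\sigma_1(\cdot+\alpha ct,t)-\sigma_1(\cdot,t)\|_1+\|\sigma_3(\cdot-\alpha ct,t)-\sigma_3(\cdot,t)\|_1\\
&\qquad\le 2c+\|\sigma^c(t)-\sigma(t)\|_1\le2c\,(1+e^{\kappa t}).
\end{align*}
Divide by $\alpha ct$, let $c\to0$, and use \eqref{TV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and conservation of the means follow from Proposition \ref{exist}, and uniqueness follows from \eqref{stab}. If $\kappa=0$, then \eqref{bound} and \eqref{absorb} follow at once from \eqref{gr} and \eqref{dec}. So let $\kappa=\beta M_E>0$.

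The system is autonomous. Proposition \ref{decay} can therefore be applied from the starting time $t-\tau$, which gives
\begin{equation}\label{restart}
M_S(t)\le\frac{2(1+e^{\kappa\tau})}{\alpha\tau},\qquad 0<\tau\le t .
\end{equation}
Take $\tau=1/(5\kappa)$, so that $e^{\kappa\tau}=e^{1/5}\le(1-\frac15)^{-1}=\frac54$. For $t\le\tau$, \eqref{gr} gives $M_S(t)\le\frac54M_S(0)$. For $t\ge\tau$, \eqref{restart} gives
\[
M_S(t)\le\frac{10\kappa}{\alpha}\Big(1+\frac54\Big)=\frac{45}{2}\,\frac\beta\alpha M_E .
\]
This proves \eqref{bound}, and in particular \eqref{QXbound}. Taking $\tau=\min\{t,1/\kappa\}$ in \eqref{restart} proves \eqref{absorb}.
\end{proof}

\begin{rem}
In \cite{QX} it is noted that a term $B\sigma$, with $B$ a constant matrix, may be added on the right of \eqref{sys}. This destroys the symmetry, but the comparison can still be made one component at a time. Put $L=\kappa+\sum_{i,j}|B_{ij}|$. Proposition \ref{exist} gives existence with $L$ in place of $\kappa$, and \eqref{stab} holds with the same change. Let
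\[
\omega(t,h)=\sum_{i=1,3}\|\sigma_i(\cdot+h,t)-\sigma_i(\cdot,t)\|_1,\qquad \xi(t)=h+\alpha ct,\qquad h,c\ge0 .
\]
The function $\omega$ is even in $h$, and the corresponding quantity for the two sources is at most $L\omega$. Comparing $\sigma_1$ with $\sigma_1(x+\xi(t),t)-c$ and $\sigma_3$ with $\sigma_3(x-\xi(t),t)-c$ in \eqref{L1} gives
\[
\omega(t,\xi(t))\le\omega(0,h)+4c+L\int_0^t\omega(s,\xi(s))\rmd s .
\]
Apply Gronwall's inequality, first with $c=0$ and then with $h=0$. This yields $M_S(t)\le e^{Lt}\min\{M_S(0),4/(\alpha t)\}$, and hence $M_S(t)\le\max\{\frac54M_S(0),25L/\alpha\}$ as above.
\end{rem}

\appendix

\section{Forms of the Entropy Condition}

\subsection*{The scalar conditions}
To pass from \eqref{sent} to \eqref{kent}, take $\eta(w)=\sqrt{(w-k)^2+\delta^2}$ with $q(k)=0$, and let $\delta\to0$ using dominated convergence. Conversely, suppose that $|u|\le R-1$ and that \eqref{kent} holds. The choices $k=\pm R$ show that $u$ is a weak solution, which is \eqref{sent} for affine $\eta$. On $(-R,R)$, a convex $\eta\in C^2$ equals $\frac12\int_{-R}^R\eta''(k)|w-k|\rmd k$ plus an affine function. Integrating \eqref{kent} against $\frac12\eta''(k)\rmd k$ thus gives \eqref{sent}. Mollification extends it to every convex $\eta\in C^1$.

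\subsection*{The system}
Let $\sigma\in C([0,T];L^1)$ be an entropy solution in the sense of Section 1. The weak formulation requires $\sigma\in L^2_{\mathrm{loc}}$ and forces $\sigma(0)=\sigma_0$. Taking in \eqref{ent} entropies that depend on one component only gives \eqref{sent} for $\sigma_1$ and $\sigma_3$. So $\sigma$ is a solution in the sense of Section 2.

Conversely, let $\sigma$ be a solution in the sense of Section 2, bounded on finite time intervals. Then \eqref{sent} holds for all convex $\eta\in C^1$, since $\eta$ may be modified outside the range of the solution. Let $(\eta,\psi)$ be as in \eqref{pair}. Cross differentiation gives
\[
(\sigma_1+\sigma_3)\,\partial_{\sigma_1}\partial_{\sigma_3}\eta=0\quad\text{in }\mathcal D'(\R^2).
\]
Thus $\partial_{\sigma_1}\eta$ is independent of $\sigma_3$ on each side of the line $\sigma_1+\sigma_3=0$, and by continuity it is independent of $\sigma_3$ everywhere. Hence $\eta=\eta_1(\sigma_1)+\eta_3(\sigma_3)$ with $\eta_1,\eta_3$ convex, and $\psi$ is the sum of the corresponding scalar fluxes. Adding the two inequalities \eqref{sent} gives \eqref{ent} for test functions supported in $t>0$. A cutoff near $t=0$ supplies the initial term, because $t\mapsto\eta(\sigma(t))$ is continuous in $L^1$. Finally, the choices $\eta=\pm\sigma_i$ give the distributional form of \eqref{sys}.

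\end{document}
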